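\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\finpreuve}{\hfill$\Box$}

\begin{document}

\title{Riesz transform on manifolds and Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof, with an explicit $\ep$, of the theorem of Auscher and Coulhon that the Riesz transform is bounded on $L^p$ for $2<p<2+\ep$ on a complete Riemannian manifold with volume doubling and the $L^2$ Poincar\'e inequality.

\medskip
\noindent{\bf MSC numbers 2020:} 58J35, 42B20
\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold, with distance $d$, measure $\mu$, gradient $\nabla$ and non-negative Laplace--Beltrami operator $\Delta$. Functions are real-valued, and $\|\cdot\|_p$ is the $L^p$ norm of a function or of the length of a vector field. Since $M$ is complete, the domain of $\Delta^{1/2}$ is the space $W^{1,2}$ of functions $u\in L^2$ with $|\nabla u|\in L^2$, and for $u,w\in W^{1,2}$
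\begin{equation*}
\int_M\nabla u\cdot\nabla w\,d\mu=\int_M\Delta^{1/2}u\;\Delta^{1/2}w\,d\mu \tag{$E_2$}
\end{equation*}
(see \cite{Str,Gri}). The map $\Delta^{1/2}u\mapsto\nabla u$ is therefore an $L^2$ isometry. Extended by continuity, and by zero on $\ker\Delta$, it is the Riesz transform $\nabla\Delta^{-1/2}$. One asks for which $p\in(1,\infty)$ it satisfies
\begin{equation*}
\|\nabla\Delta^{-1/2}f\|_p\le C\|f\|_p,\qquad f\in L^2\cap L^p, \tag{$R_p$}
\end{equation*}
and for which $p$ one has the reverse inequality
\begin{equation*}
\|\Delta^{1/2}u\|_p\le C\|\nabla u\|_p,\qquad u\in\mathcal C_0^\infty(M). \tag{$RR_p$}
\end{equation*}
By a classical duality argument, $(RR_{p'})$ follows from $(R_p)$ when $1/p+1/p'=1$.

Below $2$, no geometric assumption is needed. The next statement was obtained by Coulhon and Duong \cite{CD} under doubling and a heat kernel upper bound, and recently in general by Chen, Jiang, Li and Li.

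\begin{theo}[\cite{CJLL}]\label{below}
On every complete Riemannian manifold, $(R_p)$ holds for $1<p\le2$.
\end{theo}

Above $2$ the geometry matters: on the connected sum of two Euclidean planes, $(R_p)$ fails for all $p>2$ \cite{CD}. Write $B(x,r)$ for an open ball, $cB$ for the ball with the centre of $B$ and $c$ times its radius, and $u_B$ for the average of $u$ over $B$. We work under the doubling property
\begin{equation*}
\mu(2B)\le C_D\,\mu(B) \tag{$D$}
\end{equation*}
and a Poincar\'e inequality
\begin{equation*}
\int_B|u-u_B|^q\,d\mu\le C_P\,r^q\int_B|\nabla u|^q\,d\mu. \tag{$P_q$}
\end{equation*}
Here $C_D,C_P\ge1$ are fixed, $B$ is any ball, $r$ is its radius, and $u$ is any function in $W^{1,q}_{loc}$. Our purpose is to give a simple proof of the main result of Auscher and Coulhon \cite[Theorem 0.4]{AC}. The proof also supplies a value of $\ep$.

\begin{theo}\label{main}
If $M$ satisfies $(D)$ and $(P_2)$, then $(R_p)$ holds for $2<p<2+\ep$, where
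$$\ep=\frac1{10240\,C_D^4\,C_P}.$$
\end{theo}

Estimates on the range of $p$ were asked for in \cite{AC}. We do not claim that this one is sharp, but conical manifolds show that one cannot expect all $p>2$ \cite{Li,CL}. Together with Theorem \ref{below} and duality, Theorem \ref{main} gives back \cite[Corollary 0.5]{AC}.

\begin{cor}
Under $(D)$ and $(P_2)$, the quantities $\|\nabla u\|_p$ and $\|\Delta^{1/2}u\|_p$ are comparable on $\mathcal C_0^\infty(M)$ for $(2+\ep)'<p<2+\ep$.
\end{cor}

Let us recall what the earlier proofs of Theorem \ref{main} involve.
\begin{enumerate}
\item The proof in \cite{AC} starts from the theorem of Keith and Zhong \cite{KZ}, which improves $(P_2)$ to $(P_q)$ for some $q<2$. A Calder\'on--Zygmund decomposition, Gaussian bounds and Littlewood--Paley theory then give $(RR_{p'})$. Separately, Gehring's lemma \cite{Geh} gives a reverse H\"older inequality for gradients of harmonic functions, and a good-$\lambda$ argument after Shen \cite{Shen} turns it into an $L^p$ bound for the Hodge projector. The two halves are joined by duality.
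\item Bernicot and Frey \cite{BF}, working in a more general framework, dispense with the Keith--Zhong theorem. They rely on Gehring's lemma, reverse H\"older inequalities for harmonic functions, finite propagation speed, $L^2$--$L^p$ off-diagonal estimates and the extrapolation theorem of \cite{ACDH}.
\end{enumerate}
See also \cite{CJKS} for the approach through harmonic functions. The recent paper \cite{CDLY} proves $(R_p)$ for all $p>2$ under a pointwise gradient bound for the heat semigroup, which $(D)$ and $(P_2)$ do not imply.

The proof below uses no heat kernel estimate, harmonic function, self-improvement theorem or extrapolation theorem. It consists in taking $w=u-v$ in $(E_2)$, where $v$ is a Lipschitz truncation of $u$, and integrating over the truncation level. The one obstacle is that $\Delta^{1/2}$ is not local. It is removed by the observation that at least half of the $L^1$ mass of $\Delta^{1/2}w$ lies on the set where $w\ne0$. Section \ref{sec:tools} contains the truncation and this observation, and Section \ref{sec:main} proves Theorem \ref{main}.

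Besides $(E_2)$ and the Lebesgue differentiation theorem, we take for granted two textbook facts, valid on any complete manifold.
\begin{itemize}
\item[(a)] The Poisson semigroup $e^{-t\Delta^{1/2}}$ does not increase $L^p$ norms, $1\le p\le\infty$. Indeed, the heat semigroup has this property \cite{Str,Gri}, and by subordination $e^{-t\Delta^{1/2}}$ is an average of the operators $e^{-s\Delta}$ against a probability measure.
\item[(b)] A $\lambda$-Lipschitz function $v$ belongs to $W^{1,2}_{loc}$, with $|\nabla v|\le\lambda$ a.e. Two functions of $W^{1,2}_{loc}$ have the same gradient a.e.\ on the set where they coincide \cite[Lemma 7.7]{GT}.
\end{itemize}

The reverse inequality is no longer a step of the proof. However, the same two tools yield it in a few lines, as we show in Section \ref{sec:reverse}.

\begin{theo}\label{reverse}
If $M$ satisfies $(D)$ and $(P_q)$ with $1\le q<2$, then $(RR_p)$ holds for $q<p<2$.
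\end{theo}

This is the strong type part of \cite[Theorem 0.7]{AC}. We do not treat the weak type endpoint given there for $q=1$.

Several ideas are borrowed. Lipschitz truncation is classical (see Acerbi and Fusco \cite{AF}), and the chain of balls in Lemma \ref{trunc} is the usual one \cite[Theorem 3.2]{HK}. Such truncations also underlie \cite{KZ} and the Calder\'on--Zygmund lemma of \cite{AC}. Testing an elliptic equation with a truncation in order to gain integrability is the method of Lewis \cite{Lew}, and Schiffer \cite{Sch} obtains higher integrability of minimisers by comparing them with their truncations. The integration in Section \ref{sec:integ} is the elementary last step of Gehring's argument \cite{Geh}. Lemma \ref{L1} is a form of the accretivity of $\Delta^{1/2}$ in $L^1$, in the spirit of Kato's inequality. The sub-Markov property of the Poisson semigroup and the locality of $\nabla$ are also the basis of \cite{CJLL}, where, following \cite{OSS}, they are used through an obstacle problem to treat $p<2$. Our contribution is to combine Lemmas \ref{trunc} and \ref{L1} into a direct level set inequality between $\nabla u$ and $\Delta^{1/2}u$ (Proposition \ref{level}).

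\section{Two lemmas on Sobolev functions}\label{sec:tools}

The first lemma is the only place where $(D)$ and $(P_2)$ enter the proof of Theorem \ref{main}. The second holds on any complete manifold.

\subsection{A Lipschitz truncation}

\begin{lem}\label{trunc}
Assume $(D)$ and $(P_2)$, and put $K=8\,C_D^2\,C_P^{1/2}$. For every $u\in W^{1,2}\cap L^\infty$ and $\lambda>0$, there are an open set $\Omega$ and a $\lambda$-Lipschitz function $v\in W^{1,2}$ such that $v=u$ a.e.\ outside $\Omega$ and
\begin{equation}\label{size}
\lambda^2\mu(\Omega)\le K^2\int_\Omega|\nabla u|^2\,d\mu.
\end{equation}
\end{lem}

It will be important that the integral in \eqref{size} is taken over $\Omega$ only.

\paragraph{Proof:} Let $\alpha=\lambda/(8\,C_D\,C_P^{1/2})$. Call a ball $B$ \emph{heavy} if $\int_B|\nabla u|^2\,d\mu>\alpha^2\mu(B)$, and let $\Omega$ be the union of all heavy balls.

A compact set $S\subset\Omega$ is covered by finitely many heavy balls. Go through them by decreasing radius, keeping each one that is disjoint from those already kept. This gives disjoint heavy balls $B_i\subset\Omega$ with $S\subset\bigcup_i3B_i$, so that
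$$
\mu(S)\le C_D^2\sum_i\mu(B_i)\le\frac{C_D^2}{\alpha^2}\int_\Omega|\nabla u|^2\,d\mu.
$$
Taking the supremum over $S$ proves \eqref{size}. In particular $\mu(\Omega)<\infty$.

Next, let $B$ be a ball of radius $r$ centred outside $\Omega$, and let $B'\subset B$ be a ball of radius $r/2$. Then $B$ is not heavy and $B\subset4B'$, so $(D)$ and $(P_2)$ give
\begin{equation}\label{step}
|u_{B'}-u_B|\le\Big(\frac{C_D^2}{\mu(B)}\int_B|u-u_B|^2\,d\mu\Big)^{1/2}
\le C_D\,C_P^{1/2}\,r\alpha=\frac{\lambda r}8.
\end{equation}
Let $F$ be the set of Lebesgue points of $u$ lying outside $\Omega$, and let $x,y\in F$ with $\rho=d(x,y)>0$. For $z=x$ or $z=y$, we add up \eqref{step} along the chain
$$B(x,2\rho)\supset B(z,\rho)\supset B(z,\rho/2)\supset\cdots$$
and find
$$|u(z)-u_{B(x,2\rho)}|\le\frac\lambda8\Big(2\rho+\rho+\frac\rho2+\cdots\Big)=\frac{\lambda\rho}2.$$
Hence $|u(x)-u(y)|\le\lambda\,d(x,y)$ on $F$.

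Define $v$ as the function $x\mapsto\inf_{y\in F}\big(u(y)+\lambda\,d(x,y)\big)$, cut off at the heights $\pm\|u\|_\infty$ (take $v=0$ if $F$ is empty). It is bounded, $\lambda$-Lipschitz and equal to $u$ on $F$. By (b), $v$ and $\nabla v$ coincide with $u$ and $\nabla u$ a.e.\ outside $\Omega$. They are bounded on $\Omega$, which has finite measure. Thus $v\in W^{1,2}$.
\finpreuve

\subsection{An $L^1$ estimate for the square root}

\begin{lem}\label{L1}
If $w\in W^{1,2}$ vanishes a.e.\ outside a set $\Omega$ of finite measure, then
$$\|\Delta^{1/2}w\|_1\le2\int_\Omega|\Delta^{1/2}w|\,d\mu\le2\,\mu(\Omega)^{1/2}\,\|\nabla w\|_2.$$
\end{lem}

\paragraph{Proof:} Note that $w\in L^1$, and put $w_t=e^{-t\Delta^{1/2}}w$. By (a), $\|w_t\|_1\le\int_\Omega|w|\,d\mu$, whence
$$
\int_{M\setminus\Omega}|w-w_t|\,d\mu=\int_{M\setminus\Omega}|w_t|\,d\mu
\le\int_\Omega\big(|w|-|w_t|\big)\,d\mu\le\int_\Omega|w-w_t|\,d\mu.
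$$
Therefore $\|w-w_t\|_1\le2\int_\Omega|w-w_t|\,d\mu$. As $t\to0$, the quotient $(w-w_t)/t$ tends to $\Delta^{1/2}w$ in $L^2$, hence in $L^1(\Omega)$, and a.e.\ on $M$ along a sequence. Fatou's lemma gives the first inequality. The second follows from Cauchy--Schwarz and $(E_2)$.
\finpreuve

\section{$(R_p)$ for $2<p<2+\ep$}\label{sec:main}

We assume $(D)$ and $(P_2)$, take $K$ from Lemma \ref{trunc} and set $L=20K^2$, so that $\ep=1/(8L)$. Theorem \ref{main} will follow by integrating the next inequality.

\begin{pro}\label{level}
Let $u\in W^{1,2}\cap L^\infty$, $g=|\nabla u|$ and $f=\Delta^{1/2}u$. For every $\lambda>0$,
\begin{equation}\label{levelset}
\int_{\{g>\lambda\}}g^2\,d\mu\le2\lambda\int_{\{Lg>\lambda\}}g\,d\mu+L\int_{\{L|f|>\lambda\}}f^2\,d\mu.
\end{equation}
\end{pro}

\subsection{From truncation to level sets}

We prove Proposition \ref{level}. Take $\Omega$ and $v$ from Lemma \ref{trunc}, and set
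$$w=u-v,\qquad X=\Big(\int_\Omega g^2\,d\mu\Big)^{1/2}<\infty.$$
By (b), almost everywhere outside $\Omega$ we have $\nabla w=0$ and $g=|\nabla v|\le\lambda$. So the left-hand side of \eqref{levelset} is at most $X^2$, and $(E_2)$ reads
\begin{equation}\label{test}
X^2=\int_\Omega\nabla u\cdot\nabla v\,d\mu+\int_Mf\,\Delta^{1/2}w\,d\mu.
\end{equation}
Inequality \eqref{size} says that $\lambda\mu(\Omega)^{1/2}\le KX$. Hence
$$\|\Delta^{1/2}w\|_2=\|\nabla w\|_2\le X+\lambda\mu(\Omega)^{1/2}\le2KX,$$
and then, by Lemma \ref{L1},
$$\lambda\|\Delta^{1/2}w\|_1\le4K^2X^2.$$

We split the first integral in \eqref{test} according to whether $g\le\lambda/L$ or not:
$$
\int_\Omega\nabla u\cdot\nabla v\,d\mu
\le\frac{\lambda^2}L\,\mu(\Omega)+\lambda\int_{\{Lg>\lambda\}}g\,d\mu
\le\frac{X^2}{20}+\lambda\int_{\{Lg>\lambda\}}g\,d\mu.
$$
We split the second according to whether $|f|\le\lambda/L$ or not:
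\begin{align*}
\int_Mf\,\Delta^{1/2}w\,d\mu
&\le\frac\lambda L\,\|\Delta^{1/2}w\|_1+2KX\Big(\int_{\{L|f|>\lambda\}}f^2\,d\mu\Big)^{1/2}\\
&\le\frac{X^2}5+\frac{X^2}4+4K^2\int_{\{L|f|>\lambda\}}f^2\,d\mu.
\end{align*}
The terms in $X^2$ add up to $X^2/2$ and are absorbed by the left-hand side of \eqref{test}. Since $8K^2\le L$, this proves \eqref{levelset}.
\finpreuve

\subsection{From level sets to Riesz transform}\label{sec:integ}

We prove Theorem \ref{main}. Let $p=2+s$ with $0<s<1/(8L)$, and let $u,g,f$ be as in Proposition \ref{level}. For $N>0$, the integral
$$I_N=\int_Mg^2\min(g,N)^s\,d\mu$$
is finite, because $g\in L^2$. Multiply \eqref{levelset} by $s\lambda^{s-1}$ and integrate over $0<\lambda<N$. By Fubini's theorem,
\begin{align*}
I_N&\le\frac{2s}{1+s}\int_Mg\,\min(Lg,N)^{1+s}\,d\mu+L^{1+s}\|f\|_p^p\\
&\le2sL^{1+s}I_N+L^{1+s}\|f\|_p^p.
\end{align*}
Now $L^s\le2^{Ls}\le2$, so $2sL^{1+s}\le4sL\le1/2$ and $I_N\le4L\|f\|_p^p$. Letting $N\to\infty$, we obtain
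\begin{equation}\label{apriori}
\|\nabla u\|_p\le(4L)^{1/p}\,\|\Delta^{1/2}u\|_p\qquad\text{for all }u\in W^{1,2}\cap L^\infty,
\end{equation}
and in particular for all $u\in\mathcal C_0^\infty(M)$.

It remains to put this in the form $(R_p)$. Given $f\in L^2\cap L^\infty$ and $T>0$, write $f_t=e^{-t\Delta^{1/2}}f$ and $u=\int_0^Tf_t\,dt$. Then $u\in W^{1,2}\cap L^\infty$ and $\Delta^{1/2}u=f-f_T$, so \eqref{apriori} and (a) give
$$\|\nabla\Delta^{-1/2}(f-f_T)\|_p\le2(4L)^{1/p}\|f\|_p.$$
By the spectral theorem, $f_T$ converges in $L^2$ to an element of $\ker\Delta$ as $T\to\infty$, so $\nabla\Delta^{-1/2}f_T\to0$ in $L^2$. Fatou's lemma along a sequence yields $(R_p)$ for $f\in L^2\cap L^\infty$, and such functions are dense in $L^2\cap L^p$.
\finpreuve

\section{$(RR_p)$ for $q<p<2$}\label{sec:reverse}

We end with the proof of Theorem \ref{reverse}, which was not used above. Assume $(D)$ and $(P_q)$, and let $u\in\mathcal C_0^\infty(M)$. With $\mathcal M$ the uncentred Hardy--Littlewood maximal operator, put
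$$G=\big(\mathcal M(|\nabla u|^q)\big)^{1/q},\qquad\Omega_k=\{G>2^k\},\quad k\in\mathbb Z.$$
Run the proof of Lemma \ref{trunc} with $q$-th powers in place of squares and with $\alpha=2^k$. The union of the heavy balls is $\Omega_k$. We find that $\mu(\Omega_k)<\infty$, and obtain a $C2^k$-Lipschitz function $v_k\in W^{1,2}$ equal to $u$ outside $\Omega_k$. As $|\nabla u|\le G$,
$$\|\Delta^{1/2}v_k\|_2^2=\|\nabla v_k\|_2^2\le C\int_M\min(G,2^k)^2\,d\mu.$$

Since $G$ is bounded, $v_j=u$ for large $j$, and $u-v_k$ is the finite sum $\sum_{j\ge k}(v_{j+1}-v_j)$. Its $j$-th term vanishes outside $\Omega_j$ and is $C2^j$-Lipschitz. By (b) and Lemma \ref{L1},
$$\|\Delta^{1/2}(u-v_k)\|_1\le C\sum_{j\ge k}2^j\mu(\Omega_j)\le C\int_{\{G>2^k\}}G\,d\mu.$$
These two bounds and Chebyshev's inequality give
$$\mu\{|\Delta^{1/2}u|>2^{k+1}\}\le C\int_M\min\big(2^{-k}G,\,4^{-k}G^2\big)\,d\mu.$$
Multiply by $2^{kp}$ and sum over $k\in\mathbb Z$. Because $1<p<2$, the sum under the integral is at most $CG^p$, so $\|\Delta^{1/2}u\|_p\le C\|G\|_p$. Finally, $\|G\|_p\le C\|\nabla u\|_p$, since $\mathcal M$ is bounded on $L^{p/q}$ under $(D)$ when $p>q$.
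\finpreuve

\end{document}
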